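\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\fall}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\YT}{\mathcal{YT}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large Structure constants for spin $q$-Whittaker polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The spin $q$-Whittaker polynomials of Borodin and Wheeler degenerate to
$q$-Whittaker polynomials in one direction and to stable Grothendieck
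polynomials in another. Each degeneration has a Littlewood-Richardson rule.
We prove a cancellation-free rule for the whole two-parameter family. It is a
weighted count of Yamanouchi tableaux with starred entries and edge labels, and
it shows that the structure constants are non-negative when $q$ and the spin
parameter lie in $[0,1)$. A special case answers a question of Gunna and
Yeliussizov, who asked for the combinatorial meaning of the structure constants
of inhomogeneous $q$-Whittaker polynomials.
\end{abstract}

\section{Introduction}

The Littlewood-Richardson rule expands a product of Schur functions by counting
skew tableaux with a Yamanouchi property. Two deformations of this rule are well
understood. One concerns the $q$-Whittaker polynomials, whose structure
constants are rescaled Hall polynomials~\cite{Mac}. These have been described by
tableaux~\cite{Mac}, galleries and alcove walks~\cite{Sch,Yip}, and
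honeycombs~\cite{ZJ20}. The other concerns the stable Grothendieck polynomials
$G_\lambda$, which represent Schubert classes in the $K$-theory of
Grassmannians. Buch~\cite{Buch} proved that $G_\lambda G_\mu$ is a finite
combination of the $G_\nu$, with coefficients that count set-valued tableaux up
to the sign $(-1)^{|\nu|-|\lambda|-|\mu|}$.

Integrable probability supplies a family containing both. The spin
$q$-Whittaker polynomials of Borodin and Wheeler~\cite{BW} are built from the
$q$-Hahn weights of Povolotsky~\cite{Pov}. After a rescaling they become
polynomials $F_\lambda$ that depend on $q$ and on the square $\theta$ of the spin
parameter. At $\theta=0$ these are the inhomogeneous $q$-Whittaker polynomials
(see~\cite{BK,GWZ1,GY}), whose lowest degree terms are $q$-Whittaker
polynomials. At $q=\theta=0$ they are the $G_\lambda$.

Less is known about products in this family. Gunna and Yeliussizov~\cite{GY}
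proved that the inhomogeneous $q$-Whittaker functions span a ring. They note
that its structure constants are positive after a change of signs, and they ask
what these constants mean combinatorially. Gunna, Wheeler and
Zinn-Justin~\cite{GWZ2} found a product formula for the Cauchy dual family, the
spin Hall-Littlewood functions. Under that duality, products of spin
Hall-Littlewood functions correspond to coproducts of the $F_\lambda$.

We determine the products of the $F_\lambda$ for all $q$ and $\theta$.
Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:rule}
F_\lambda\,F_\mu=\sum_\nu c_{\lambda\mu}^\nu\,F_\nu\,,
\qquad
c_{\lambda\mu}^\nu=(-1)^{|\nu|-|\lambda|-|\mu|}
\sum_{T\in\YT(\nu/\lambda,\mu)}\wt(T)\,,
\end{equation}
where $\YT(\nu/\lambda,\mu)$ is a finite set of \emph{Yamanouchi marked
tableaux} and $\wt(T)$ is explicit and non-negative for $q,\theta\in[0,1)$.
The case $\theta=0$ answers the question of~\cite{GY}. The rule also shows that,
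for $0<q<1$, the triples with $c_{\lambda\mu}^\nu\neq0$ are closed under
addition, a property that fails for stable Grothendieck polynomials. Our
tableaux carry stars and edge labels, devices used in Schubert calculus by
Thomas and Yong~\cite{TY} and by Pechenik and Yong~\cite{PY}.

For the proof, we write the columns of $\lambda$ and of $\mu$ as letters of two
colors in a quadratic algebra $\A$, and we introduce linear functionals
$E_0,E_1,\ldots$ in which the two colors are offset by $0,1,\ldots$ units. For
large $k$, the functional $E_k$ treats the colors independently and gives the
product $F_\lambda F_\mu$, while $E_0$ ignores color and gives a single $F_\nu$.
An operator $\Psi$ with $E_k=E_{k-1}\Psi$ reduces the offset by one. Each
application of $\Psi$ adds a horizontal strip to a tableau, and three
$q$-commuting matrices let us compute its weight without cancellation.

Several ingredients are adapted from earlier work. The relations of $\A$ extend
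the quadratic relation in~\cite{Pov} by means of Hecke operators, in the spirit
of~\cite{Tak}, and they encode a two-species version of the $q$-Hahn process
(compare~\cite{KMMO}). The operator $\Psi$ is made from higher spin six-vertex
weights~\cite{Bor}. Moving one color relative to another is reminiscent of the
shift invariance in~\cite{BGW}, and deriving Littlewood-Richardson rules from
Yang-Baxter relations goes back to~\cite{ZJ09}. Apart from standard facts
recalled in the next section, we prove everything that the rule requires.

\section{Preliminaries}

A partition $\lambda$ is drawn with $\lambda_h$ cells in the $h$th row from the
bottom, so that it has $\lambda_h-\lambda_{h+1}$ columns of height $h$. Its size
is $|\lambda|$ and its number of non-zero parts is $\ell(\lambda)$. A skew shape
is a \emph{horizontal strip} when it has at most one cell in each column.

We write
\[
(\gamma)_k=\prod_{i=0}^{k-1}(1-\gamma q^{i}),\qquad
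\fall{\gamma}_k=\prod_{i=0}^{k-1}(1-\gamma q^{-i}),\qquad
\qb{a+b+r}{a,b,r}=\frac{(q)_{a+b+r}}{(q)_a(q)_b(q)_r}\,.
\]
The $q$-binomial coefficient $\qb{m}{k}=\qb{m}{k,m-k,0}$ is taken to be zero
unless $0\le k\le m$. It obeys the two Pascal rules
\[
\qb{m+1}{k}=\qb{m}{k}+q^{m+1-k}\qb{m}{k-1}=q^k\qb{m}{k}+\qb{m}{k-1}\,.
\]
They imply that, for $0\le k\le m+1$,
\begin{equation}\label{eq:pascal}
(1-\gamma q^m)\qb{m}{k}(\gamma)_{m-k}
+q^{m+1-k}\qb{m}{k-1}(\gamma/q)_{m+1-k}
=\qb{m+1}{k}(\gamma)_{m+1-k}\,.
\end{equation}
For $k=m+1$ the first term is absent and the identity is trivial. For $k\le m$,
divide by $(\gamma)_{m-k}$ and compare the coefficients of $1$ and of $\gamma$.

Let $s_i$ exchange the variables $z_i$ and $z_{i+1}$. The
\emph{Demazure-Lusztig operators}~\cite{Lus} act on rational functions by
\[
D_if=f+\frac{z_i-qz_{i+1}}{z_i-z_{i+1}}\,(s_if-f)\,.
\]
They satisfy the braid relations and $(D_i-1)(D_i+q)=0$. Thus $D_\sigma$ is
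defined for a permutation $\sigma$ by any reduced word. The operator $D=D_1$
commutes with multiplication by symmetric functions of $z_1,z_2$, and
\begin{equation}\label{eq:D}
D1=1,\qquad Dz_1=qz_2,\qquad Dz_2=z_1+(1-q)z_2,\qquad
Dz_1^2=qz_2^2-(1-q)z_1z_2\,.
\end{equation}

\section{Spin $q$-Whittaker Littlewood-Richardson coefficients}

We fix $n\ge 1$ and work over the field
$\mathbb K=\mathbb Q(q,\theta,x_1,\ldots,x_n)$.

\subsection{Combinatorial background}

The \emph{$q$-Hahn weights} are
\[
\varphi_x(r\mid m)=\qb{m}{r}\,\frac{x^r(\theta/x)_r\,(x)_{m-r}}{(\theta)_m}
\qquad(0\le r\le m).
\]
If $\lambda/\kappa$ is a horizontal strip, let
\[
F_{\lambda/\kappa}(x)=\prod_{h\ge1}
\varphi_x(\lambda_h-\kappa_h\mid\lambda_h-\lambda_{h+1})\,,
\]
and otherwise let $F_{\lambda/\kappa}(x)=0$. The polynomials $F_\lambda$ are
defined by the branching rule
\begin{equation}\label{eq:branch}
F_\lambda(x_1,\ldots,x_n)=\sum_\kappa
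F_{\lambda/\kappa}(x_n)\,F_\kappa(x_1,\ldots,x_{n-1})\,,
\end{equation}
where $F_\lambda=\delta_{\lambda\emptyset}$ when there are no variables. The
\emph{spin $q$-Whittaker polynomials} of~\cite{BW}, with spin parameter $s$, are
\begin{equation}\label{eq:BW}
\mathbb F_\lambda(x_1,\ldots,x_n)
=(-s)^{-|\lambda|}\,F_\lambda(-sx_1,\ldots,-sx_n)\big|_{\theta=s^2}\,.
\end{equation}
They reduce to $q$-Whittaker polynomials at $s=0$. Setting $\theta=0$ in
$F_\lambda$ itself gives the \emph{inhomogeneous $q$-Whittaker polynomials},
with
\[
F_{\lambda/\kappa}(x)\big|_{\theta=0}=x^{|\lambda|-|\kappa|}\prod_{h\ge1}
(x)_{\kappa_h-\lambda_{h+1}}\qb{\lambda_h-\lambda_{h+1}}{\lambda_h-\kappa_h}\,.
\]
If also $q=0$, then \eqref{eq:branch} becomes the branching rule for
$G_\lambda$~\cite{Buch,Yel}.

At $\theta=0$, the lowest degree part of $F_\lambda$ is the $q$-Whittaker
polynomial of shape $\lambda$. Hence the $F_\lambda$ with $\ell(\lambda)\le n$
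are linearly independent over $\mathbb Q(q,\theta)$. In particular, a finite
expansion $F_\lambda F_\mu=\sum_\nu c_{\lambda\mu}^\nu F_\nu$ with coefficients
in $\mathbb Q(q,\theta)$ that holds for every $n$ is unique. Its existence is
part of what we prove.

\subsection{Two colors}

Consider the free algebra on letters $X_h,Y_h$ for $h\in\mathbb Z$. We call $X$
and $Y$ the \emph{colors}. For a sequence of colors $C=C^1\cdots C^d$ and a
Laurent polynomial $f$ in $t_1,\ldots,t_d$, define $[f]_C$ by linearity from
\[
[t_1^{-h_1}\cdots t_d^{-h_d}]_C=C^1_{h_1}\cdots C^d_{h_d}\,.
\]
Multiplication by $t_i$ thus lowers the $i$th subscript by one. Set
\[
P=\frac{1-\theta t}{1-\theta}\,,\qquad Q=\frac{1-t}{1-\theta}\,,\qquad
z=\frac QP\,,
\]
and write $P_i,Q_i,z_i$ for their values at $t=t_i$. Since
\[
\frac{z_1-qz_2}{z_1-z_2}=\frac{(1-\theta)(Q_1P_2-qP_1Q_2)}{t_2-t_1}\,,
\]
the operators $D_i$ preserve Laurent polynomials in the $t_i$.

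\begin{definition}
The algebra $\A$ is the quotient of the free algebra by the relations
\begin{equation}\label{eq:rel}
[f]_{XX}=[Df]_{XX},\qquad [f]_{YY}=[Df]_{YY},\qquad [f]_{XY}=[Df]_{YX}\,,
\end{equation}
for all Laurent polynomials $f$ in $t_1,t_2$.
\end{definition}

Taking $f=(t_1t_2)^{-h}$ shows that $X_hY_h=Y_hX_h$. A word is \emph{normal}
when its subscripts weakly decrease. Its letters with a given subscript form a
\emph{block}, and we disregard the order within a block. Let $\N$ be the span of
the normal words in $\A$, and let $\N_{\le k}$ be the span of those with all
subscripts at most $k$.

When a subscript $h$ has been fixed, we abbreviate
\[
X^P=\frac{X_h-\theta X_{h-1}}{1-\theta}\,,\qquad
X^Q=\frac{X_h-X_{h-1}}{1-\theta}\,,
\]
and likewise for $Y$. Then $X_h=X^P-\theta X^Q$ and $X_{h-1}=X^P-X^Q$. Apply
\eqref{eq:rel} to the products of $(t_1t_2)^{-h}P_1P_2$ with $1$, $z_1$, $z_2$
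and $z_1z_2$. By \eqref{eq:D}, we obtain
\begin{equation}\label{eq:six}
\begin{aligned}
X^QX^P&=qX^PX^Q, & X^PY^P&=Y^PX^P, & X^QY^P&=qY^PX^Q,\\
Y^QY^P&=qY^PY^Q, & X^QY^Q&=Y^QX^Q, & X^PY^Q&=Y^QX^P+(1-q)Y^PX^Q.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:normal}
The normal words are linearly independent in $\A$. Every word with subscripts in
$\{h,h-1\}$ is a linear combination of normal words with subscripts in
$\{h,h-1\}$ and with the same number of letters of each color.
\end{lemma}

\begin{proof}
The relations preserve the number $u$ of $Y$'s and the number $m$ of $X$'s, so
we fix both. For a color sequence $C$, let $\sigma_C$ be the shortest
permutation sending the positions of the $Y$'s to $1,\ldots,u$. Define a linear
map on this part of the free algebra by
\[
\Theta([f]_C)=\Sigma\,D_{\sigma_C}f\,,\qquad
\Sigma=\sum_{\sigma\in S_u\times S_m}q^{-{\rm inv}(\sigma)}D_\sigma\,.
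\]
The quadratic relation gives $\Sigma D_k=\Sigma$ for $s_k\in S_u\times S_m$.
If $C^i=C^{i+1}$, then $\sigma_Cs_i=s_k\sigma_C$ for such an $s_k$, and both
products are reduced. Hence $\Theta([D_if]_C)=\Theta([f]_C)$. If
$C^iC^{i+1}=XY$ and $C'$ is obtained by exchanging these two colors, then
$\sigma_C=\sigma_{C'}s_i$ is reduced. Hence $\Theta([f]_C)=\Theta([D_if]_{C'})$.
Therefore $\Theta$ is well defined on $\A$.

The image of a normal word has coefficients in $\mathbb Q(\theta)[q,q^{-1}]$.
At $q=1$ we have $D_i=s_i$, and the image becomes a non-zero multiple of a
product of two monomial symmetric functions, recording the subscripts of the
$Y$'s and of the $X$'s. These products are linearly independent, so the images
are independent for generic $q$ as well.

By \eqref{eq:six}, the words with subscripts in $\{h,h-1\}$ lie in the span of
the $(u+1)(m+1)$ monomials $(Y^P)^{i}(Y^Q)^{u-i}(X^P)^{j}(X^Q)^{m-j}$. There are
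equally many normal words with these subscripts. Being independent, they span
the same space.
\end{proof}

Let $S_x$ be the algebra endomorphism that multiplies $f$ by
$\prod_i(P_i-xQ_i)$ in each $[f]_C$. On letters,
\[
S_xX_h=X^P-xX^Q=\frac{(1-x)X_h+(x-\theta)X_{h-1}}{1-\theta}\,,
\]
and likewise for $Y$. The multiplier is symmetric, so $S_x$ respects
\eqref{eq:rel}. Applying Lemma~\ref{lem:normal} to the image of each block shows
that $S_x$ preserves $\N$ and $\N_{\le k}$. The following binomial formula is
due to Povolotsky. We include a proof in our notation.

\begin{lemma}[\cite{Pov}]\label{lem:binomial}
For all $m\ge0$,
\[
S_x(X_h^m)=\sum_{r=0}^m\varphi_x(r\mid m)\,X_h^{m-r}X_{h-1}^r\,.
\]
\end{lemma}

\begin{proof}
Let $L_x=X^P-xX^Q$. By \eqref{eq:six}, $L_xX^P=X^PL_{qx}$ and
$qL_xX^Q=X^QL_{qx}$. Multiplying the identity
\[
(1-\theta q^m)L_x=(1-x)(X^P-\theta q^mX^Q)+(x-\theta q^m)(X^P-X^Q)
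\]
on the left by $L_x^m$ therefore gives
\[
(1-\theta q^m)L_x^{m+1}=(1-x)X_hL_{qx}^m+(x-\theta q^m)L_x^mX_{h-1}\,.
\]
The weights $\varphi$ satisfy the corresponding recurrence. This is immediate
for $r=0$, and for $r\ge1$ it reduces to
\[
q^r(x-\theta/q)\qb{m}{r}+(x-\theta q^m)\qb{m}{r-1}
=(x-\theta q^{r-1})\qb{m+1}{r}\,,
\]
which follows from the Pascal rules.
\end{proof}

We need two more endomorphisms of $\A$. The first, $\iota$, forgets color by
sending both $X_h$ and $Y_h$ to $X_h$. It clearly respects \eqref{eq:rel}. The
second, $\pi$, erases the $X$'s by sending $X_h$ to $1$ and fixing $Y_h$. It
respects \eqref{eq:rel} because $z_2=0$ at $t_2=1$, so that $(Df)(t,1)=f(1,t)$.
Both maps send normal words to normal words and commute with $S_x$.

\begin{definition}
For $k\ge0$, let $\eps_k$ be the linear functional on $\N$ that equals $1$ on a
normal word if every $X$ has subscript at most $k$ and every $Y$ has subscript
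at most $0$, and equals $0$ on all other normal words. Set
\[
E_k=\eps_k\circ S_{x_1}\circ\cdots\circ S_{x_n}\,.
\]
\end{definition}

Let $X^{\lambda,k}$ be the normal word with a letter $X_{h+k}$ for each column
of height $h$ in $\lambda$. Let $Y^\mu$ be the normal word with a letter $Y_h$
for each column of height $h$ in $\mu$.

\begin{prop}\label{prop:E}
Let $k\ge0$.
\begin{enumerate}
\item[(a)] If $w$ is a normal word with all subscripts at least $k$ and
$v\in\N_{\le k}$, then $E_k(wv)=E_k(w\,\pi(v))$.
\item[(b)] If the subscripts of a normal word $w$ are the column heights of a
partition $\nu$, then $E_0(w)=F_\nu$.
\item[(c)] If $\ell(\mu)\le k$, then $E_k(X^{\lambda,k}\,Y^\mu)=F_\lambda F_\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I$ be spanned by the products $wv$ in which $w$ is normal with all
subscripts larger than $k$, and $v\in\N_{\le k}$ satisfies $\pi(v)=0$. Allowing
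$w$ to have letters with subscript $k$ does not enlarge $I$, since they can be
absorbed into $v$. As $S_x$ lowers subscripts by at most one and commutes with
$\pi$, it follows that $S_xI\subseteq I$.

The functional $\eps_k$ vanishes on $I$. Indeed, $\eps_k(wv)=0$ if $w$ has a
subscript larger than $k$, and $\eps_k(v)=\eps_k(\pi(v))$ for $v\in\N_{\le k}$.
Thus $E_k$ vanishes on $I$. This proves (a), because $\pi(v-\pi(v))=0$.

For $v\in\N_{\le k}$, Lemma~\ref{lem:binomial} applied to each block gives
\[
S_x(X^{\lambda,k}v)
=\sum_\kappa F_{\lambda/\kappa}(x)\,X^{\kappa,k}X_k^{\lambda_1-\kappa_1}S_x(v)
\equiv\sum_\kappa F_{\lambda/\kappa}(x)\,X^{\kappa,k}S_x(v)\pmod I\,.
\]
Iterate this for $x=x_n,\ldots,x_1$ and apply $\eps_k$. Only the empty partition
survives, so \eqref{eq:branch} yields
\begin{equation}\label{eq:factor}
E_k(X^{\lambda,k}v)=F_\lambda\,E_k(v)\,.
\end{equation}
Since $\eps_0\iota=\eps_0$, the word in (b) has
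$E_0(w)=E_0(X^{\nu,0})=F_\nu$. Finally, $\eps_k$ and $\eps_0$ agree on words of
color $Y$. Hence $E_k(Y^\mu)=E_0(Y^\mu)=F_\mu$, and \eqref{eq:factor} gives (c).
\end{proof}

\section{Marked tableaux}

By Proposition~\ref{prop:E}, the product $F_\lambda F_\mu$ can be expanded by
passing from $E_k$ to $E_0$. We first describe the tableaux that record this
passage and then construct the operator that produces them.

\subsection{Weights for Yamanouchi marked tableaux}

Fix partitions $\lambda,\mu$ and an integer $\ell\ge\ell(\mu)$.

\begin{definition}
A \emph{marked tableau} $T$ of shape $\nu/\lambda$ and content $\mu$ is a
filling of $\nu/\lambda$ with entries from $\{1,\ldots,\ell\}$ that weakly
decrease from left to right in rows and strictly decrease up columns. We write
$\lambda^k$ for the partition formed by $\lambda$ and the cells with entries
larger than $k$. The filling is decorated as follows.
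\begin{enumerate}
\item Each entry is either \emph{plain} or \emph{starred}. Within a row, the
starred $k$'s lie to the right of the plain $k$'s.
\item For each $k$ and each $h\ge1$, consider the columns that have height $h$
in both $\lambda^k$ and $\lambda^{k-1}$. Any number of these, taken from the
left, carry an \emph{edge label} $k$ on the upper edge of their cell in row $h$.
\item The number of plain $k$'s plus the number of edge labels $k$ is $\mu_k$.
\end{enumerate}
\end{definition}

For $1\le k\le\ell$ and $h\ge0$, let $a_{kh}$ and $b_{kh}$ be the numbers of
starred and of plain $k$'s in row $h+1$. Let $e_{kh}$ be the number of edge
labels $k$ on top of row $h$, with $e_{k0}=0$. These numbers determine $T$, and
we take them to be zero for $k=\ell+1$. Define
\begin{equation}\label{eq:stats}
\begin{gathered}
u_{kh}=b_{k+1,h-1}+e_{k+1,h},\qquad
m_{kh}=\lambda^k_h-\lambda^k_{h+1}-u_{kh}\qquad(h\ge1),\\
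u_{k0}=\mu_k-\mu_{k+1},\qquad m_{k0}=0,\qquad
j_{kh}=\sum_{g>h}(b_{kg}+e_{kg}-u_{kg})\qquad(h\ge0).
\end{gathered}
\end{equation}
Thus, for $h\ge1$, the number $u_{kh}$ counts the columns of height $h$ in
$\lambda^k$ that end in a plain $k+1$ or an edge label $k+1$, and $m_{kh}$
counts the other columns of that height.

\begin{definition}
A marked tableau is \emph{Yamanouchi} if, for every $k$, its first row has at
most $\mu_k-\mu_{k+1}$ entries equal to $k$ and
\begin{equation}\label{eq:yam}
j_{kh}\ge a_{kh}\qquad\text{and}\qquad j_{kh}\ge u_{kh}-b_{kh}
\qquad\text{for all } h\ge0\,.
\end{equation}
The set of these tableaux is denoted by $\YT(\nu/\lambda,\mu)$.
\end{definition}

A letter $k$ with $\mu_k=0$ cannot occur in such a tableau, so the choice of
$\ell$ is immaterial. When there are no stars or edge labels, \eqref{eq:yam}
says that the rows above row $h$ contain at least as many $k$'s as there are
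$(k+1)$'s in row $h$ and above. This is the usual Littlewood-Richardson
condition on the tableau rotated by $180^\circ$.

\begin{definition}
For non-negative integers $j,m,u,a,b,e$ with $a+b+e\le m+u$, let
\begin{multline}\label{eq:omega}
\omega(j,m,u;a,b,e)=
\frac{\theta^e q^{\binom e2}}{(\theta)_{m+u}}\qb{m+u-a-b}{e}
\sum\qb{u}{a_1,b_1,r_1}\qb{m}{a_2,b_2,r_2}\,
q^{\binom{a_1}2+\binom{a_2}2+ma_1+r_1b_2}\\
\times\fall{q^j}_{a_1+r_1}\,\fall{q^{j-a_1}}_{a_2}\,
(\theta q^{j+m})_{b_1}\,(\theta q^{j-a_1})_{m-a_2}\,,
\end{multline}
where the sum is over non-negative integers satisfying
\[
a_1+a_2=a,\qquad b_1+b_2=b,\qquad a_1+b_1+r_1=u,\qquad a_2+b_2+r_2=m\,.
\]
The \emph{weight} of $T\in\YT(\nu/\lambda,\mu)$ is
\[
\wt(T)=\prod_{k=1}^\ell\ \prod_{h\ge0}
\omega(j_{kh},m_{kh},u_{kh};a_{kh},b_{kh},e_{kh})\,.
\]
\end{definition}

The factors with $m_{kh}=u_{kh}=0$ equal $1$, so the product is finite.

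\begin{example}\label{ex:one}
For $\lambda=\mu=(1)$ there are five Yamanouchi marked tableaux. With
$\gamma=(1-q)/(1-\theta)$, they are
\[
\begin{array}{l|c|c}
\text{entries and labels} & \nu & \wt\\ \hline
1\text{ in row }1 & (2) & 1\\
1\text{ in row }2 & (1,1) & \gamma\\
1\text{ in row }2,\ \ 1^*\text{ in row }1 & (2,1) & \gamma\\
\text{edge label on row }1 & (1) & \theta\gamma\\
\text{edge label on row }1,\ \ 1^*\text{ in row }1 & (2) & \theta\gamma
\end{array}
\]
Accordingly, \eqref{eq:rule} reads
$F_1^2=(1+\theta\gamma)F_2+\gamma F_{11}-\gamma F_{21}-\theta\gamma F_1$.
\end{example}

\begin{example}
Let $\lambda=\mu=(2,1)$, $\nu=(3,2,1)$ and $\theta=0$. The tableaux of non-zero
weight are
\[
\begin{matrix}1&&\\ \bullet&1&\\ \bullet&\bullet&2\end{matrix}
\qquad\text{and}\qquad
\begin{matrix}1&&\\ \bullet&2&\\ \bullet&\bullet&1\end{matrix}\ .
\]
The non-trivial factors for the first are $\omega(1,1,1;0,1,0)=1+q(1-q)$ and
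$\omega(1,0,1;0,0,0)=1-q$. The second has weight $1-q$. The total is
$(1-q)(2+q-q^2)$, which equals the Littlewood-Richardson number $2$ at $q=0$.
\end{example}

\begin{lemma}\label{lem:positive}
A term of \eqref{eq:omega} is non-zero exactly when $a_1+r_1\le j$ and $a\le j$.
Such a term exists if and only if $j\ge a$ and $j\ge u-b$. In that case
$\theta^{-e}\omega$ is non-negative for $q,\theta\in[0,1)$, and it is positive
when in addition $q>0$.
\end{lemma}

\begin{proof}
For an integer $i\ge0$, the product $\fall{q^i}_k$ vanishes exactly when $k>i$.
This gives the first claim. Since $a_1+r_1=u-b_1\ge u-b$, the stated
inequalities are necessary. Conversely, assume that they hold and take
$b_1=\min(u,b)$. Then $u-b_1\le j$, and we can write $u-b_1=a_1+r_1$ with
$a_1\le a$ and $r_1\le m+u-a-b$. This determines a non-zero term. Apart from
$\theta^e$, such a term consists of $q$-multinomial coefficients, a non-negative
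power of $q$, factors $1-q^i$ with $i\ge1$, and factors
$(1-\theta q^i)^{\pm1}$ with $i\ge0$.
\end{proof}

\subsection{Words to marked tableaux}

To each letter we attach a matrix with entries in $\A$ and with rows and columns
indexed by $\mathbb Z$. Its non-zero entries are
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi(X_h)_{j,j}&=q^jX^P-X^Q, & \Phi(X_h)_{j,j+1}&=(1-\theta q^j)\,Y^P,\\
\Phi(Y_h)_{j,j}&=Y^P-\theta q^jY^Q, & \Phi(Y_h)_{j,j-1}&=-(1-q^j)\,X^Q.
\end{aligned}
\end{equation}
We extend $\Phi$ multiplicatively to words. Since $\Phi(Y_h)_{0,-1}=0$, we have
$\Phi(w)_{j,j'}=0$ whenever $j\ge0>j'$. The entry $\Phi(w)_{j,j'}$ has $j'-j$
more letters of color $Y$ than $w$ has. The next statement is a form of the
Yang-Baxter equation for the weights \eqref{eq:Phi}.

\begin{prop}\label{prop:YB}
The map $\Phi$ is well defined on $\A$, and
$\Phi(S_xw)_{j,j'}=S_x(\Phi(w)_{j,j'})$.
\end{prop}

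\begin{proof}
The second claim holds on letters, because \eqref{eq:Phi} is invariant under a
shift of subscripts. It then holds on all words.

For the first claim, observe that $[f]_{XX}$ and $[f]_{YY}$ vanish in $\A$ if
$(D+q)f=0$, and that $[f]_{XY}+[f']_{YX}$ vanishes if $Df+f'=0$. We check these
conditions for every entry in the image of a relation \eqref{eq:rel}. They make
sense for rational functions and are linear over the symmetric ones, so it
suffices to take $f=1$ and $f=z_1$ in \eqref{eq:rel}. We may also omit the
common factor $P_1P_2$. The four entries in \eqref{eq:Phi} then act as
multiplication by
\[
d_j(z)=q^j-z,\qquad 1-\theta q^j,\qquad d'_j(z)=1-\theta q^jz,\qquad -(1-q^j)z\,,
\]
respectively. Let $g=z_1-qz_2$. By \eqref{eq:D}, $Dg=-qg$ and $D(gz_1)=-gz_2$.

For the relations of one color, $f-Df$ is $0$ or $g$. The entries of
$\Phi([g]_{XX})$ and $\Phi([g]_{YY})$ that have a single color are symmetric
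multiples of $g$, so they vanish. The remaining entries are scalar multiples of
\[
[g\,d_j(z_1)]_{XY}+[g\,d_{j+1}(z_2)]_{YX}
\qquad\text{and}\qquad
[g\,z_1d'_{j-1}(z_2)]_{XY}+[g\,z_2d'_j(z_1)]_{YX}\,.
\]
Both vanish by the formulas for $Dg$ and $D(gz_1)$.

Now consider $\Phi([f]_{XY}-[Df]_{YX})$. Its entries $(j,j+1)$ and $(j,j-1)$ are
scalar multiples of
\[
[f\,d'_{j+1}(z_2)-(Df)\,d'_j(z_1)]_{YY}
\qquad\text{and}\qquad
[f\,z_2d_j(z_1)-(Df)\,z_1d_{j-1}(z_2)]_{XX}\,.
\]
For $f=1$ the bracketed functions are $\theta q^jg$ and $-q^{j-1}g$. For $f=z_1$
they are $g$ and $-z_1z_2g$. So these entries vanish. With
$p_j=-(1-\theta q^j)(1-q^{j+1})$, the condition for the entry $(j,j)$ is
\[
D\bigl(f\,d_j(z_1)d'_j(z_2)\bigr)-(Df)\,d'_j(z_1)d_j(z_2)
+p_jfz_2-p_{j-1}D(z_1Df)=0\,.
\]
For both $f=1$ and $f=z_1$, formulas \eqref{eq:D} show that the first two terms
add up to $(1-q)(1-\theta q^{2j})fz_2$ and that $D(z_1Df)=qfz_2$. The condition
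therefore follows from $p_j-qp_{j-1}=-(1-q)(1-\theta q^{2j})$.
\end{proof}

The image of a block under $\Phi$ is not normally ordered, and straightening it
directly with \eqref{eq:six} produces cancellations. We avoid them by placing
every letter with subscript $h$ at the left end of the word and every letter
with subscript $h-1$ at the right end.

\begin{prop}\label{prop:block}
For $j,m,u\ge0$,
\[
\Phi(X_h^mY_h^u)_{j,j'}=\sum(-1)^{a+e}\,\omega(j,m,u;a,b,e)\;
X_h^a\,Y_h^b\,X_{h-1}^{m+u-a-b-e}\,Y_{h-1}^e\,,
\]
where the sum is over $a,b,e\ge0$ with $a+b+e\le m+u$ and $j'=j+b+e-u$.
\end{prop}

\begin{proof}
Let $H$ be the diagonal matrix with entries $q^j$, and let $U$ be the shift
matrix with entries $U_{j,j+1}=1$. Then $UH=qHU$. Set
\[
G=Y^PU-X^Q,\qquad A=H(X^P-\theta Y^PU),\qquad B=H(X^Q-\theta Y^QU),
\]
so that $\Phi(X_h)=G+A$ and $\Phi(Y_h)=(G+B)U^{-1}$. Relations \eqref{eq:six}
give
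\begin{align*}
(qY^PU-X^Q)(X^P-\theta Y^PU)&=q\,(X^P-\theta Y^PU)(Y^PU-X^Q),\\
(qY^PU-X^Q)(X^Q-\theta Y^QU)&=(X^Q-\theta Y^QU)(Y^PU-X^Q),\\
(X^Q-q\theta Y^QU)(X^P-\theta Y^PU)&=q\,(X^P-q\theta Y^PU)(X^Q-\theta Y^QU).
\end{align*}
Equivalently,
\begin{equation}\label{eq:GAB}
GA=qAG,\qquad GB=BG,\qquad BA=qAB\,.
\end{equation}

For scalars $\alpha,\beta$, let
\[
Z_{m,u}(\alpha,\beta)=(G+\alpha A)^m\prod_{i=0}^{u-1}(G+\beta q^{-i}B)\,,
\]
so that $\Phi(X_h^mY_h^u)=Z_{m,u}(1,1)\,U^{-u}$. Let $R_{m,u}(\alpha,\beta)$ be
the sum of the entries in row $0$ of $Z_{m,u}(\alpha,\beta)$, and write
$R_m(\alpha)$ when $u=0$. The sum of the entries in row $j$ is then
$R_{m,u}(q^j\alpha,q^j\beta)$. The individual entries are recovered from this
sum by counting $Y$'s. It thus suffices to compute $R_{m,u}(q^j,q^j)$.

Put $d=m+u$, $Z=Z_{m,u}(\alpha,\beta)$ and $Z'=Z_{m,u}(\alpha/q,\beta)$.
By \eqref{eq:GAB},
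\begin{equation}\label{eq:move}
ZG=GZ',\qquad ZB=BZ',\qquad ZA=q^dAZ',\qquad (q^dA-B)Z'=Z(A-B)\,.
\end{equation}
Comparing the coefficients of $X^P$, $X^Q$, $Y^PU$ and $Y^QU$ also shows that
\begin{align}
(1-\theta q^d)(G+\alpha q^dA)
&=(1-\theta\alpha q^dH)Y_hU-q^d(1-\alpha H)X_h\notag\\
&\qquad+(H^{-1}-\theta\alpha q^d)(q^dA-B),\label{eq:splitX}\\
(1-\theta q^d)(G+\beta B)
&=(1-\theta\beta q^dH)Y_hU-q^d(1-\beta H)X_h\notag\\
&\qquad+(H^{-1}-\beta)(q^dA-B).\label{eq:splitY}
\end{align}

Define a linear operator $\rho$ on $\A$ by
$\rho(w)=q^i\,w\,(X_{h-1}-\theta Y_{h-1})$ when the word $w$ has $i$ letters of
color $Y$. Since $A-B=H(X_{h-1}-\theta Y_{h-1}U)$, the sum of row $0$ of
$Z(A-B)$ is $\rho R_{m,u}(\alpha,\beta)$. Regarding $X_h$ and $Y_h$ as operators
of left multiplication, we have $\rho X_h=X_h\rho$ and $\rho Y_h=qY_h\rho$.

Now write
\[
Z_{m+1,0}(\alpha,\beta)=Z_{m,0}(\alpha,\beta)(G+\alpha A),\qquad
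Z_{m,u+1}(\alpha,\beta)=Z_{m,u}(\alpha,\beta/q)(G+\beta B)\,.
\]
Move the last factor to the left by \eqref{eq:move}, split it by
\eqref{eq:splitX} or \eqref{eq:splitY}, and move $q^dA-B$ back to the right.
Summing row $0$ gives
\begin{align}
(1-\theta q^m)R_{m+1}(\alpha)
&=(1-\theta\alpha q^m)(Y_h+\rho)R_m(\alpha)
-q^m(1-\alpha)X_hR_m(\alpha/q),\label{eq:recX}\\
(1-\theta q^d)R_{m,u+1}(\alpha,\beta)
&=(1-\theta\beta q^d)Y_hR_{m,u}(\alpha,\beta)
-q^d(1-\beta)X_hR_{m,u}(\alpha/q,\beta/q)\notag\\
&\qquad+(1-\beta)\rho R_{m,u}(\alpha,\beta/q).\label{eq:recY}
\end{align}

The solutions of these recurrences are
\begin{align}
(\theta)_mR_m(\alpha)
&=\sum_{a=0}^m(-1)^aq^{\binom a2}\qb{m}{a}\fall{\alpha}_a\,
(\theta\alpha)_{m-a}\,X_h^a(Y_h+\rho)^{m-a}\,1,\label{eq:solX}\\
(\theta q^m)_uR_{m,u}(\alpha,\beta)
&=\sum_{a+b+r=u}(-1)^aq^{\binom a2+ma}\qb{u}{a,b,r}\fall{\beta}_{a+r}\,
(\theta\beta q^m)_b\,X_h^aY_h^b\rho^rR_m(\alpha q^{-a}).\label{eq:solY}
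\end{align}
For \eqref{eq:solX}, the induction step is exactly \eqref{eq:pascal} with
$\gamma=\theta\alpha$ and $k=a$. For \eqref{eq:solY}, put
$\gamma=\theta\beta q^m$. The induction step asks that, for $a+b+r=u+1$,
\[
(1-\gamma q^u)\qb{u}{a,b-1,r}(\gamma)_{b-1}
+q^b\left(q^r\qb{u}{a-1,b,r}+\qb{u}{a,b,r-1}\right)(\gamma/q)_b
=\qb{u+1}{a,b,r}(\gamma)_b\,,
\]
where terms with a negative index are omitted. With $k=a+r$, the expression in
large parentheses is $\qb{u}{k-1}\qb{k}{r}$. After division by $\qb{k}{r}$, the
identity is again \eqref{eq:pascal}.

Finally, the two forms of the $q$-binomial theorem give
\[
(Y_h+\rho)^k=\sum_{b+r=k}\qb{k}{r}Y_h^b\rho^r,\qquad
\rho^r1=\sum_{e=0}^r(-\theta)^eq^{\binom e2}\qb{r}{e}X_{h-1}^{r-e}Y_{h-1}^e\,.
\]
Set $\alpha=\beta=q^j$ in \eqref{eq:solY}, with summation indices
$a_1,b_1,r_1$, and substitute \eqref{eq:solX}, with indices $a_2,b_2,r_2$.
Moving $\rho^{r_1}$ past $Y_h^{b_2}$ contributes $q^{r_1b_2}$, and
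$(\theta)_m(\theta q^m)_u=(\theta)_{m+u}$. The resulting coefficient is
$(-1)^{a+e}$ times \eqref{eq:omega}.
\end{proof}

\section{Two-color approach to the Littlewood-Richardson rule}

It remains to show that a single entry of $\Phi$ reduces the offset between the
two colors.

\begin{definition}
Let $\Psi(w)=\Phi(w)_{0,0}$.
\end{definition}

By Proposition~\ref{prop:block}, $\Psi$ preserves $\N$. Indeed, each block is
replaced by normal words on two consecutive subscripts, and the product of these
words over all blocks is again normal.

\begin{example}
With $\gamma=(1-q)/(1-\theta)$,
\[
\Psi(X_2Y_1)=X_1Y_1-\gamma\,(Y_2-\theta Y_1)(X_1-X_0)\,.
\]
The five words on the right correspond to the five tableaux of
Example~\ref{ex:one}.
\end{example}

\begin{lemma}\label{lem:shift}
For $k\ge1$, we have $E_k=E_{k-1}\circ\Psi$ on $\N$.
\end{lemma}

\begin{proof}
Since $\Psi$ commutes with each $S_x$, it is enough to prove
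$\eps_k(w)=\eps_{k-1}(\Psi w)$ for a normal word $w$. If $w$ has a subscript
larger than $k$, then each normal word in $\Psi w$ has a subscript larger than
$k-1$, and both sides vanish. We may therefore assume $w\in\N_{\le k}$.

Let $h$ be the least non-negative integer that bounds the subscripts of all the
$Y$'s in $w$. Factor $w=w'v$, where $w'$ consists of the letters with subscripts
larger than $h$, all of which have color $X$. Then
\begin{equation}\label{eq:cut}
\Psi w=\sum_{j\ge0}\Phi(w')_{0,j}\,\Phi(v)_{j,0}\,.
\end{equation}
Here $\Phi(v)_{j,0}\in\N_{\le h}$, while $\Phi(w')_{0,j}$ is a combination of
normal words with all subscripts at least $h$ and with exactly $j$ letters of
color $Y$. By \eqref{eq:Phi}, $\Phi(w')_{0,0}$ is the word obtained from $w'$ by
lowering every subscript by one.

Suppose that $h\ge1$, so that $\eps_k(w)=0$. In the terms of \eqref{eq:cut} with
$j>0$, every normal word contains a $Y$ with positive subscript. For $j=0$,
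write $v=Y_hv'$. The only non-zero entry in row $0$ of $\Phi(Y_h)$ is
$\Phi(Y_h)_{0,0}=Y_h$, so $\Phi(v)_{0,0}=Y_h\Phi(v')_{0,0}$. Again every normal
word contains a $Y$ with positive subscript, and $\eps_{k-1}(\Psi w)=0$.

Suppose that $h=0$, so that $\eps_k(w)=1$. The homomorphism $\chi=\pi\iota$
sends every letter to $1$. Letters with non-positive subscripts do not affect
$\eps_{k-1}$, and so
\[
\eps_{k-1}(\Psi w)=\sum_{j\ge0}\eps_{k-1}\bigl(\Phi(w')_{0,j}\bigr)\,
\chi\bigl(\Phi(v)_{j,0}\bigr)\,.
\]
As $\chi(X^P)=\chi(Y^P)=1$ and $\chi(X^Q)=\chi(Y^Q)=0$, the map $\chi$ turns the
matrices \eqref{eq:Phi} into upper triangular matrices with entry $1$ at
$(0,0)$. Thus $\chi(\Phi(v)_{j,0})=\delta_{j0}$ for $j\ge0$, and the sum equals
$\eps_{k-1}(\Phi(w')_{0,0})=1$.
\end{proof}

\begin{theorem}\label{thm:main}
For all partitions $\lambda,\mu$, and in any number of variables,
\[
F_\lambda\,F_\mu=\sum_\nu c_{\lambda\mu}^\nu\,F_\nu\,,
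\qquad\text{where}\qquad
c_{\lambda\mu}^\nu=(-1)^{|\nu|-|\lambda|-|\mu|}
\sum_{T\in\YT(\nu/\lambda,\mu)}\wt(T)\,.
\]
The expansion is finite, and every $\nu$ in it satisfies
$\nu_1\le\lambda_1+\mu_1$ and $\ell(\nu)\le\ell(\lambda)+\ell(\mu)$.
\end{theorem}

\begin{proof}
We build marked tableaux by placing the letters $\ell,\ell-1,\ldots,1$ in turn.
Suppose that the entries and edge labels larger than $k$ have been placed. They
determine $\lambda^k$ and, by \eqref{eq:stats}, the numbers $m_{kh},u_{kh}$ for
$h\ge1$; we use the same formulas when $k=0$. To this partial tableau we attach
the normal word
\[
w=\Bigl(\prod_{h\ge1}X_{h+k}^{m_{kh}}\,Y_{h+k}^{u_{kh}}\Bigr)\,y_k\,,
\qquad
y_k=\prod_{1\le i\le k}Y_i^{\mu_i-\mu_{i+1}}\,,
\]
with the factors in decreasing order of subscripts. For $k=\ell$ this word is
$X^{\lambda,\ell}Y^\mu$, so $E_\ell(w)=F_\lambda F_\mu$ by
Proposition~\ref{prop:E}(c). For $k=0$ its subscripts are the column heights of
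$\nu=\lambda^0$, so $E_0(w)=F_\nu$ by Proposition~\ref{prop:E}(b).

Let $k\ge1$. By the definition of $m_{k0}$ and $u_{k0}$, we have $w=w'y_{k-1}$
with
\[
w'=\prod_{h\ge0}X_{h+k}^{m_{kh}}\,Y_{h+k}^{u_{kh}}\,.
\]
Since $\pi(X^Q)=0$, formulas \eqref{eq:Phi} give
$\pi(\Phi(y_{k-1})_{j,0})=\delta_{j0}\,y_{k-1}$. Lemma~\ref{lem:shift} and
Proposition~\ref{prop:E}(a) therefore show that
\[
E_k(w)=\sum_{j\ge0}E_{k-1}\bigl(\Phi(w')_{0,j}\,\Phi(y_{k-1})_{j,0}\bigr)
=E_{k-1}\bigl(\Phi(w')_{0,0}\;y_{k-1}\bigr)\,.
\]

Expand $\Phi(w')_{0,0}$ one block at a time by Proposition~\ref{prop:block}. A
term is specified by integers $a_{kh},b_{kh},e_{kh}\ge0$ for $h\ge0$, subject to
\begin{equation}\label{eq:room}
a_{kh}+b_{kh}+e_{kh}\le m_{kh}+u_{kh}\,.
\end{equation}
The row index used for the block with subscript $h+k$ is the number $j_{kh}$ in
\eqref{eq:stats}, and the coefficient of the term is
\begin{equation}\label{eq:step}
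\prod_{h\ge0}(-1)^{a_{kh}+e_{kh}}\,
\omega(j_{kh},m_{kh},u_{kh};a_{kh},b_{kh},e_{kh})\,.
\end{equation}
The last column index must be $0$, which means that
\begin{equation}\label{eq:content}
\sum_{h\ge0}(b_{kh}+e_{kh})=\sum_{h\ge0}u_{kh}
=\mu_{k+1}+(\mu_k-\mu_{k+1})=\mu_k\,.
\end{equation}
By Lemma~\ref{lem:positive}, the term is non-zero exactly when \eqref{eq:yam}
holds for this $k$. In that case $e_{k0}=0$, because \eqref{eq:content} says
that $j_{k0}=u_{k0}-b_{k0}-e_{k0}$.

Now add $b_{kh}$ plain and $a_{kh}$ starred $k$'s to row $h+1$, and put $e_{kh}$
edge labels $k$ on top of row $h$. For $h\ge1$, condition \eqref{eq:room} says
that the new cells form a horizontal strip and that there is room for the edge
labels. For $h=0$, it is the condition on the first row. Hence the non-zero
terms correspond exactly to the ways of placing the letter $k$ that are allowed
in a Yamanouchi marked tableau.

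In the word of such a term, for $h\ge1$, the letters with subscript $h+k-1$
number $\lambda^{k-1}_h-\lambda^{k-1}_{h+1}$. Of these,
$b_{k,h-1}+e_{kh}=u_{k-1,h}$ have color $Y$. The only other letters outside
$y_{k-1}$ are copies of $X_{k-1}$, which can be erased by
Proposition~\ref{prop:E}(a). What remains is the word attached to the enlarged
partial tableau.

Carrying this out for $k=\ell,\ldots,1$ expresses $F_\lambda F_\mu$ as a sum
over Yamanouchi marked tableaux. By \eqref{eq:step}, a tableau $T$ of shape
$\nu/\lambda$ with $a(T)$ stars and $e(T)$ edge labels contributes
$(-1)^{a(T)+e(T)}\wt(T)F_\nu$. Counting cells gives
\begin{equation}\label{eq:size}
|\nu|-|\lambda|-|\mu|=a(T)-e(T)\,,
\end{equation}
which accounts for the sign. The letter $k$ adds at most one row and at most
$\mu_k-\mu_{k+1}$ columns, so taking $\ell=\ell(\mu)$ gives the bounds on $\nu$.
\end{proof}

In the normalization of Borodin and Wheeler, the signs disappear.

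\begin{cor}
The spin $q$-Whittaker polynomials satisfy
\[
\mathbb F_\lambda\,\mathbb F_\mu=\sum_\nu\Bigl(\,
\sum_{T\in\YT(\nu/\lambda,\mu)}s^{|\nu|-|\lambda|-|\mu|}\,
\wt(T)\big|_{\theta=s^2}\Bigr)\,\mathbb F_\nu\,.
\]
Every term of the inner sum is non-negative for $q,s\in[0,1)$.
\end{cor}

\begin{proof}
The expansion follows from \eqref{eq:BW}. By \eqref{eq:size}, the term for $T$
is $s^{a(T)+e(T)}\cdot\theta^{-e(T)}\wt(T)$, and Lemma~\ref{lem:positive}
applies.
\end{proof}

The next specialization is the one asked for in~\cite{GY}.

\begin{cor}\label{cor:inhom}
The structure constant of inhomogeneous $q$-Whittaker polynomials indexed by
$(\lambda,\mu,\nu)$ is $(-1)^{|\nu|-|\lambda|-|\mu|}$ times the sum of
$\wt(T)|_{\theta=0}$ over the tableaux $T\in\YT(\nu/\lambda,\mu)$ with no edge
labels. Each of these weights is a polynomial in $q$ and $1-q$ with non-negative
integer coefficients. At $q=0$, it equals $1$ if no row of $T$ has two equal
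starred entries, and it equals $0$ otherwise.
\end{cor}

\begin{proof}
The first two claims follow from Theorem~\ref{thm:main} and the list of factors
in the proof of Lemma~\ref{lem:positive}. At $q=\theta=0$ and $e=0$, the number
$\omega$ counts the non-zero terms of \eqref{eq:omega} with
\[
\binom{a_1}2+\binom{a_2}2+ma_1+r_1b_2=0\,.
\]
If $m=0$, there is only one term, and it qualifies exactly when $a\le1$. If
$m>0$, the equation forces $a_1=0$, $a_2=a\le1$ and $b_1=\min(u,b)$. When
$a\le1$, these values do define a term, and it is non-zero by \eqref{eq:yam}.
\end{proof}

Thus at $q=0$ the rule becomes an unweighted count for the coefficients that
Buch computed in~\cite{Buch}. For $q>0$ the restriction on starred entries is
lifted, and this changes the set of non-zero coefficients.

\begin{cor}
Fix $0<q<1$ and $0\le\theta<1$. If $c_{\lambda\mu}^\nu$ and
$c_{\bar\lambda\bar\mu}^{\bar\nu}$ are non-zero, then so is
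$c_{\lambda+\bar\lambda,\,\mu+\bar\mu}^{\nu+\bar\nu}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:positive}, $c_{\lambda\mu}^\nu\ne0$
exactly when $\YT(\nu/\lambda,\mu)$ contains a tableau, which is required to
have no edge labels if $\theta=0$. Use the same $\ell$ for both triples. The
conditions \eqref{eq:yam}, \eqref{eq:room} and \eqref{eq:content} are
homogeneous linear conditions on $\lambda$, $\mu$ and the numbers
$a_{kh},b_{kh},e_{kh}$, and $\nu$ depends linearly on these data. Adding the
data of two tableaux gives the required tableau.
\end{proof}

The hypothesis $q>0$ is needed. The polynomial $G_{21}$ occurs in $G_1^2$, but
$G_{42}$ does not occur in $G_2^2$, since by Corollary~\ref{cor:inhom} the
corresponding coefficient at $\theta=0$ is $q(1-q)(1-q^2)$.

\end{document}
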